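\documentclass[onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{The sharp threshold for matter-wave solitons supported by field-induced dipole-dipole repulsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exact condition under which the repulsion between field-induced dipoles self-traps a condensate in dimension $D=1$ or $2$. If the local dipole moment $g(r)$ grows towards the periphery, fundamental bright solitons exist if and only if $g^{-2}$ is integrable at infinity. For $g\sim r^{\alpha}$ this means $\alpha>D/2$, rather than the previously reported $\alpha>3$. For every norm the fundamental soliton is unique and nonlinearly stable. Twisted solitons and vortices of every charge have the same existence threshold. The value $\alpha=3$ separates algebraic tails, for which the Thomas-Fermi approximation is asymptotically exact, from super-exponential ones. At $\alpha=3$, an increase of the norm can change the tail from algebraic to exponential. The limiting scaling laws of the soliton families are found too. All results are proved analytically.
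\end{abstract}

\maketitle

\section{Introduction and the setting}

Bose-Einstein condensates with strong dipole-dipole interactions (DDIs) have been produced in gases of magnetic atoms \cite{Cr} and polar molecules \cite{mol}. The long range and tunability of the DDI make these gases a natural medium for nonlocal solitons \cite{Lahaye}.

Bright solitons usually rely on attraction. Borovkova \textit{et al.} showed that a local repulsive cubic term supports them as well, if its coefficient grows faster than $r^{D}$, where $D$ is the dimension \cite{Bor} (see also review \cite{Kart}). Integrability conditions of this kind appeared earlier in the bifurcation theory of local equations \cite{Kupper}. He and Malomed obtained the same growth condition for a thermal medium with an exponentially decaying nonlocal response \cite{He}.

Li, Liu, Pang, and Malomed \cite{Li} extended the mechanism to particles whose dipole moment $g$ is induced by a nonuniform field. They found stable solitons numerically for $g\sim r^{4}$. From an asymptotic argument they concluded that $g$ must grow faster than $r^{3}$, for both $D=1$ and $D=2$, and they left the cubic case open. Subsequent work addressed periodic modulations \cite{Abd}. We know of no revision of this threshold, nor of a proof that the solitons exist.

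Our objective is to determine the true threshold. We use the basic model of Ref.~\cite{Li}, in which the direct dipole-field potential is cancelled by the choice of the dc and ac fields. In scaled form, the Gross-Pitaevskii equation is
\begin{equation}
i\psi_t=-\tfrac12\nabla^2\psi+W\psi,\qquad W=g\,(f*u),\qquad u=g|\psi|^2,\qquad f=(\varepsilon^2+r^2)^{-3/2}. \label{GPE}
\end{equation}
Here $x\in\mathbb{R}^D$ with $D=1,2$, $r=|x|$, the asterisk denotes convolution, and $\varepsilon>0$ is the transverse thickness. The integral $\kappa=\int f$ equals $2/\varepsilon^2$ in 1D and $2\pi/\varepsilon$ in 2D. The norm and energy are
\begin{equation}
P=\int|\psi|^2,\qquad E=\tfrac12\int|\nabla\psi|^2+\tfrac12B(u,u),\qquad B(a,b)=\int a\,(f*b).
\end{equation}

We assume that $g$ is continuous, positive almost everywhere, and a nondecreasing function of $r$ outside some ball. This covers all the profiles considered in Ref.~\cite{Li}, including the main one,
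\begin{equation}
g=g_0+r^{\alpha},\qquad g_0\ge0,\quad\alpha>0. \label{power}
\end{equation}
A \emph{soliton} is a solution $e^{-i\mu t}\phi(x)$ with $\phi\neq0$ and finite $P$ and $E$. We write $\rho=|\phi|^2$, and $Q=\int g\rho$ for the total dipole moment. A soliton is \emph{fundamental} if $\phi>0$. It is \emph{twisted} (in 1D) if it is odd and positive at $x>0$. It is a \emph{vortex} (in 2D) if $\phi=\Phi(r)e^{iS\theta}$, with integer $S\neq0$ and $\Phi>0$ at $r>0$. We prove four results.

\textbf{(A) The threshold.} A fundamental soliton exists if and only if
\begin{equation}
\int_{r>R}\frac{dx}{g^2}<\infty\quad\text{for large }R. \label{crit}
\end{equation}
In that case there is exactly one for each $P>0$. It minimizes $E$ at fixed $P$ and is orbitally stable. Its chemical potential $\mu(P)$ increases continuously and strictly from $0$ to $\infty$. If $g$ depends only on $r$, the same holds for twisted solitons and for vortices with each $S$, with minimality and stability referring to functions of the same symmetry. For profile (\ref{power}), condition (\ref{crit}) is
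\begin{equation}
\alpha>\alpha_{\min}=D/2. \label{min}
\end{equation}

\textbf{(B) Higher-order modes.} For profile (\ref{power}) with $\alpha\le D/2$ there are no 1D solitons at all. There are also no 2D solitons of the form $\Phi(r)e^{iS\theta}$, with any integer $S$ and any finite or infinite number of nodes.

\textbf{(C) The tails.} For profile (\ref{power}), the solitons of (A) obey, at $r\to\infty$,
\begin{align}
g^2\rho&\to\mu/\kappa, && D/2<\alpha<3, \label{t1}\\
g^2\rho&\to\max(\mu-Q,0)/\kappa, && \alpha=3, \label{t2}\\
\ln|\phi|&\simeq-\frac{2\sqrt{2Q}}{\alpha-1}\,r^{(\alpha-1)/2}, && \alpha>3, \label{t3}
\end{align}
where $\simeq$ means that the ratio tends to $1$. If $\alpha=3$ and $Q>\mu$, then $\ln|\phi|\simeq-\sqrt{2(Q-\mu)}\,r$. If $\alpha=3$ and
\begin{equation}
g_0<\left(\frac{2\pi}{3\sqrt3}\right)^{3/(3-D)}\varepsilon^3, \label{gstar}
\end{equation}
the fundamental soliton has an algebraic tail at small $P$ and an exponential tail at large $P$. If $\alpha=3$ and $g_0/\varepsilon^3$ exceeds a certain numerical constant, its tail is algebraic for all $P$.

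\textbf{(D) The scaling.} For profile (\ref{power}), each family in (A) satisfies $\mu\simeq\mathrm{const}\cdot P^{\gamma}$, with
\begin{equation}
\gamma=\frac{2}{2\alpha+2-D}\ \ (P\to0),\qquad
\gamma=\frac1{\alpha+1}\ \ (P\to\infty,\ g_0=0),\qquad
\gamma=1\ \ (P\to\infty,\ g_0>0). \label{gamma}
\end{equation}

The difference from Ref.~\cite{Li} has a simple origin. The argument given there keeps only the potential created by the soliton's core, $W\approx Qr^{\alpha-3}$. The dipoles in the tail add the term $\kappa g^2\rho$, which dominates at $\alpha<3$. Condition (\ref{crit}) is what the local theory would suggest for the coefficient $\kappa g^2$. That analogy is not a proof, because the slowly decaying kernel is multiplied by a growing weight, and it predicts the wrong tail at $\alpha>3$. In that range, Eq.~(\ref{t3}) confirms the asymptotic form proposed in Ref.~\cite{Li}.

Section~II constructs the solitons and proves their stability. Section~III proves the necessity of condition (\ref{crit}), together with result (B). The tails are treated in Sec.~IV and the scaling in Sec.~V. Section~VI gives the conclusions.

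\section{Solitons supported by the slowly growing repulsion}

\subsection{Analytical preliminaries}

Below, $C$ and $c$ are positive constants that may change from line to line. Divide the space into unit cells $I_j$ and define
\[
\|a\|_*^2=\sum_j\Big(\int_{I_j}|a|\Big)^2 .
\]
The kernel is bounded below within a cell and decays as $r^{-3}$. The discrete Young and Cauchy-Schwarz inequalities therefore give
\begin{equation}
c\|a\|_*^2\le B(|a|,|a|)\le C\|a\|_*^2,\qquad
\int_{|x-y|\ge R}f(x-y)|a(y)|\,dy\le C(1+R)^{D/2-3}\|a\|_*, \label{cells}
\end{equation}
with constants depending only on $D$ and $\varepsilon$. In particular, at finite energy $W$ is continuous and $W\le Cg$, so solitons are of class $C^1$.

The kernel is a positive superposition of Gaussians,
\[
f=\frac{2}{\sqrt\pi}\int_0^\infty\sqrt s\,e^{-s\varepsilon^2}e^{-sr^2}\,ds .
\]
Each Gaussian is the convolution square of another Gaussian. Hence $B(a,a)>0$ for every real $a\neq0$ with $\|a\|_*<\infty$.

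Let $\phi$ be a soliton and $\zeta$ a bounded real Lipschitz function. Multiplying the stationary equation by $\zeta^2\phi^*$, first with a cutoff at large $r$, we obtain
\begin{equation}
\tfrac12\int|\nabla(\zeta\phi)|^2+\int\zeta^2W\rho=\int\left(\mu\zeta^2+\tfrac12|\nabla\zeta|^2\right)\rho. \label{loc}
\end{equation}
The choice $\zeta=1$ shows that $0<E\le\mu P\le2E$.

We also use Jacobi's identity. If $\Phi>0$ solves $-\frac12\nabla^2\Phi+U\Phi=\mu\Phi$ in an open set, then
\begin{equation}
\int\left[\tfrac12|\nabla\eta|^2+(U-\mu)|\eta|^2\right]=\tfrac12\int\Phi^2\left|\nabla(\eta/\Phi)\right|^2\ge0 \label{Jac}
\end{equation}
for every $\eta\in H^1$ with compact support in that set.

\subsection{Fundamental solitons}

Assume condition (\ref{crit}). On each cell, $\int_{I_j}|\psi|^2\le(\min_{I_j}g)^{-1}\int_{I_j}u$. Sum over distant cells and use the Cauchy-Schwarz inequality and the monotonicity of $g$. For large $R$ this gives
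\begin{equation}
\int_{r>R}|\psi|^2\le C\|u\|_*\Big(\int_{r>R-4}g^{-2}\Big)^{1/2}. \label{tight}
\end{equation}
Thus no part of the norm can escape to infinity at bounded energy. By Rellich's theorem, any sequence with bounded $P$ and $E$ has a subsequence that converges in $L^2$, almost everywhere, and weakly in $H^1$. Both terms of $E$ are lower semicontinuous along it, the second by Fatou's lemma.

The minimum $e(P)$ of $E$ at fixed $P$ is therefore attained. Taking the modulus does not increase $E$, so there is a minimizer $\phi\ge0$. Variations with compact support show that it is a soliton, and $\phi>0$ by the strong maximum principle.

For uniqueness we use the convexity of the energy in the density \cite{BBL}, in the form of a splitting identity similar to that of Ref.~\cite{LM}. These tools are standard for trapped condensates; see Ref.~\cite{Hartree} for recent uniqueness results on defocusing Hartree equations.

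Let $\phi$ be any fundamental soliton, and let $\psi$ have finite norm and energy. Then $\int W_\phi|\psi|^2=B(u_\phi,u_\psi)$ is finite, so Eq.~(\ref{Jac}) extends to $\eta=\psi$ by means of cutoffs. Subtracting the same relation for $\eta=\phi$ and completing the square yields
\begin{equation}
E[\psi]-E[\phi]-\mu\left(P[\psi]-P[\phi]\right)
=\tfrac12\int\phi^2|\nabla(\psi/\phi)|^2+\tfrac12B(u_\psi-u_\phi,u_\psi-u_\phi). \label{key}
\end{equation}
The right-hand side is positive unless $\psi=e^{i\vartheta}\phi$ with a constant $\vartheta$. Hence every fundamental soliton is the unique minimizer at its norm, up to the phase.

Now take two fundamental solitons with different norms, write Eq.~(\ref{key}) for each with the other as $\psi$, and add the results. This gives
\[
(\mu_2-\mu_1)(P_2-P_1)>0 ,
\]
which is the anti-Vakhitov-Kolokolov property, observed numerically in Ref.~\cite{Li}.

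Equation (\ref{key}) also shows that $e(P)$ is convex, with a supporting line of slope $\mu(P)$. The smooth function $P'\mapsto E[\sqrt{P'/P}\,\phi]$ touches $e$ from above at $P'=P$. Therefore $e$ is differentiable, and $\mu=e'$ is continuous.

It remains to find the range of $\mu$, for which we use $e/P\le\mu\le2e/P$. Broad trial functions give $e/P\to0$ at $P\to0$. Suppose that $e/P$ stayed bounded along a sequence $P\to\infty$. By the above compactness, $\phi/\sqrt P$ would have a limit of unit norm with zero interaction energy. This is impossible, because $g>0$ almost everywhere. Thus $\mu$ covers $(0,\infty)$.

\subsection{Stability}

By a solution of Eq.~(\ref{GPE}) we mean a weak solution that is continuous in $L^2$, conserves $P$, and satisfies $E[\psi(t)]\le E[\psi(0)]$. We first check that such a solution exists globally for any initial state with finite $P$ and $E$.

Replace $g$ by $\min(g,n)$. The nonlinearity is then Lipschitz on bounded sets of $L^2$. For such a Hamiltonian, phase-invariant nonlinearity there is a unique global $H^1$ solution $\psi_n$, which conserves the norm and the truncated energy (Ref.~\cite{Caz}, Theorem 3.3.1). The truncated energy is at most $E[\psi(0)]$.

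By the continuity equation, the norm of $\psi_n(t)$ at $r>2R$ is at most the initial norm at $r>R$ plus $C|t|/R$. Since $W_n\le Cg$, the derivative $\partial_t\psi_n$ is bounded in $H^{-1}_{\rm loc}$. By the Arzel\`a-Ascoli theorem, a subsequence converges in $L^2$, uniformly on bounded time intervals. The second estimate in Eq.~(\ref{cells}) gives $W_n\to W$ locally uniformly, so the limit solves Eq.~(\ref{GPE}). The energy inequality follows from lower semicontinuity. Uniqueness of the solution is neither claimed nor needed.

Orbital stability means the following. For every $\delta>0$ there is $\delta'>0$ such that any solution with $|P[\psi(0)]-P|<\delta'$ and $E[\psi(0)]<e(P)+\delta'$ obeys
\begin{equation}
\inf_\vartheta\|\psi(t)-e^{i\vartheta}\phi\|_{H^1}<\delta\qquad\text{for all }t. \label{stab}
\end{equation}
The two conditions hold for all initial states close to $\phi$ in the energy norm $\|\psi\|_{H^1}+\|g|\psi|^2\|_*^{1/2}$.

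We follow the argument of Cazenave and Lions \cite{CL}. If Eq.~(\ref{stab}) failed, there would be states $\psi_n(t_n)$ at distance at least $\delta$ from all $e^{i\vartheta}\phi$, with norms tending to $P$ and $\limsup E\le e(P)$. A subsequence converges in $L^2$ to a minimizer, which must be $e^{i\vartheta}\phi$. The two terms of $E$ are lower semicontinuous and their sum converges, so each of them converges. The convergence is then strong in $H^1$, a contradiction.

\subsection{Twisted solitons, vortices, and the double-well profile}

Let $g$ depend only on $r$. Minimize $E$ over odd functions in 1D, or over functions $\Psi(r)e^{iS\theta}$ in 2D. These classes are closed in $L^2$, so a minimizer exists, and its amplitude $\Phi$ at $r>0$ may be taken nonnegative. As $W$ is symmetric, the minimizer solves the full stationary equation. Uniqueness for the radial ordinary differential equation gives $\Phi>0$ at $r>0$.

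Every function in these classes satisfies $\psi/r\in L^2$. In 1D this is Hardy's inequality, and in 2D it follows from the centrifugal energy. Such a function can thus be cut off near the origin with an arbitrarily small error in $H^1$. Consequently Eq.~(\ref{Jac}), with $U=W+S^2/(2r^2)$ in 2D, gives Eq.~(\ref{key}) within each class, $\phi^2$ being replaced by $\Phi^2$. The approximations $\psi_n$ preserve the symmetry. All the arguments of Secs.~II\,B and II\,C therefore apply within the class.

The double-well profile $g=(x^2-\sqrt{g_0})^2$ of Ref.~\cite{Li} satisfies condition (\ref{crit}). By uniqueness, its fundamental soliton is even. Symmetry breaking, which was not found in that numerical study, is thus impossible for nodeless states at any $P$ and $g_0$.

\section{Absence of solitons below the threshold}

\subsection{Modes with nodeless tails}

Suppose that there is a soliton which is positive at large $r$, apart from a possible factor $e^{iS\theta}$. In 1D, positivity on one half-line is sufficient. Use Eq.~(\ref{Jac}) with a trial function $\eta(x/R)$ supported where the soliton is positive and $R<r<2R$. The gradient and centrifugal terms are $O(R^{D-2})$. Since $\mu>0$, for large $R$ we get
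\[
R^D\le C\int_{R<r<2R}W .
\]

Let $M_R$ be the norm contained in $R/2<r<4R$. Split $u$ into its part in this region and the remainder, and apply Eq.~(\ref{cells}) to the remainder:
\[
\int_{R<r<2R}W\le\kappa\,g(4R)^2M_R+C\,g(4R)\,R^{3D/2-3}.
\]
For $Y_R=R^D/g(4R)^2$, the two inequalities give $Y_R\le CM_R+CR^{D-3}\sqrt{Y_R}$. Hence
\[
\int_{4R<r<8R}g^{-2}\le CY_R\le C\left(M_R+R^{2D-6}\right).
\]
The right-hand side is summable over $R=2^n$, because $P<\infty$ and $D<3$. Thus condition (\ref{crit}) is necessary, which completes the proof of (A).

\subsection{The potential at large distances}

From now on $g$ is given by Eq.~(\ref{power}). We first show that, for any soliton and any $\alpha$,
\begin{equation}
\rho\le C(1+r)^{-2\alpha}, \label{bound}
\end{equation}
so that $v=g\phi$ is bounded.

Put $\zeta^2=(1+r^2)^\alpha e^{-|x-x_0|}$ in Eq.~(\ref{loc}), noting that $|\nabla\zeta|\le C\zeta$. Define $n_j=\int_{I_j}(1+r^2)^\alpha\rho$, and let $p_j$ be the value of $e^{-|x-x_0|}$ at the center of $I_j$. Except in finitely many cells near the origin, $W\ge cn_j$ on $I_j$. Therefore
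\[
\sum_jp_jn_j^2\le C+C\sum_jp_jn_j\le C+C\Big(\sum_jp_jn_j^2\Big)^{1/2},
\]
uniformly in $x_0$. The sums are finite, so all $n_j$ are bounded by one constant. Since $W\ge0$, Kato's inequality gives $-\nabla^2|\phi|\le2\mu|\phi|$. The local bound for subsolutions, $\rho(x)\le C\int_{|y-x|<1}\rho$, now yields Eq.~(\ref{bound}).

Write $W=W_{\rm in}+W_{\rm out}$, where the two terms are generated by the dipoles at $|y|<r/2$ and $|y|>r/2$. In the second region, $g(x)/g(y)\le2^\alpha$, and this ratio tends to $1$ as $r\to\infty$ at fixed $x-y$. Dominated convergence gives
\begin{equation}
W_{\rm out}\le2^\alpha f*|v|^2,\qquad W_{\rm out}=f*|v|^2+o(1). \label{out}
\end{equation}
In the first region, $r^3f(x-y)\le8$, and this product tends to $1$ at fixed $y$. Together with $u\le C(1+r)^{-\alpha}$, this implies
\begin{equation}
W_{\rm in}=O\big(r^{\max(\alpha,D)-3}\ln r\big)\ \ (\alpha<3),\qquad
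W_{\rm in}\simeq Qr^{\alpha-3}\ \ (\alpha\ge3). \label{in}
\end{equation}
In particular, for $\alpha\le3$ the potential is bounded, and
\begin{equation}
W=q+f*|v|^2+o(1),\qquad q=0\ \ (\alpha<3),\qquad q=Q\ \ (\alpha=3). \label{far}
\end{equation}

\subsection{Modes with oscillating tails}

To prove (B), let $\alpha\le D/2$. For a 2D soliton $\Phi(r)e^{iS\theta}$, set $w=\sqrt r\,\Phi$ and $\nu=(S^2-1/4)/2$. For a 1D soliton, with no parity assumed, set $w=\phi$ at $r=x>0$ and $\nu=0$. In both cases
\begin{equation}
w''=2\left(W+\nu r^{-2}-\mu\right)w,\qquad w,\,w'\in L^2(1,\infty). \label{ode}
\end{equation}
The Wronskian of $\mathrm{Re}\,w$ and $\mathrm{Im}\,w$ is constant and integrable, hence zero. We may thus take $w$ real. By Sec.~III\,A, it must have arbitrarily large zeros.

The argument rests on the estimate
\begin{equation}
\int_1^\infty W\,\frac{dr}{r}<\infty. \label{logint}
\end{equation}
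For $W_{\rm in}$ it follows from Eq.~(\ref{in}). For $W_{\rm out}$, note that the convolution of $f$ with $r^{-D}$, restricted to $r>1$, is at most $C(1+r)^{-D}$. Therefore
\[
\int_{r>1}r^{-D}f*|v|^2\,dx\le C\int(1+r)^{-D}g^2\rho\,dx\le CP,
\]
where the last step uses $2\alpha\le D$.

Next we derive a balance of the radial momentum flux, in the spirit of Ref.~\cite{IK}. Define $J=\frac12w'^2+(\mu-W-\nu r^{-2})w^2$. Because $|\nabla f|\le Cf$, both $W$ and $W'$ are bounded at $r>1$. Then $J$ and $J'=(2\nu r^{-3}-W')w^2$ are integrable, and
\[
J(R)=\int_R^\infty\left[\frac{g'}{g}W+g\,\partial_r(f*u)-\frac{2\nu}{r^3}\right]w^2\,dr .
\]

Let $\Omega$ be the region $x>R$ in 1D, or $r>R$ in 2D. Write $\nabla f(z)=-k(z)z$, with $k>0$, and $\hat x=x/r$. Up to the factor $(2\pi)^{1-D}$, the middle term of the integral equals
\[
-\int_\Omega dx\int dy\;k(x-y)\,\hat x\cdot(x-y)\,u(x)u(y).
\]
The part with $y\in\Omega$ is nonpositive after symmetrization, since $(\hat x-\hat y)\cdot(x-y)\ge0$. In the part with $y\notin\Omega$ we have $\hat x\cdot(x-y)\ge0$. Denote this part, with the factor included, by $-\Sigma(R)$. Then $\Sigma\ge0$, and
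\begin{equation}
J(R)+\Sigma(R)\le\int_R^\infty\left(\frac{\alpha W}{r}+\frac{2|\nu|}{r^3}\right)w^2\,dr. \label{flux}
\end{equation}

Since $w\to0$, the function $w^2$ attains a positive maximum beyond each zero. This provides points $R_n\to\infty$ with $w'(R_n)=0$ and $w^2(r)\le w^2(R_n)$ for $r\ge R_n$. By Eq.~(\ref{logint}), the right-hand side of Eq.~(\ref{flux}) at $R_n$ is $o(w^2(R_n))$. Also $ww''\le0$ there, so $J(R_n)\ge0$. Thus $J(R_n)$ and $\Sigma(R_n)$ are each $o(w^2(R_n))$.

The statement for $J$ means that $W(R_n)\to\mu$. To use the statement for $\Sigma$, recall that the coefficient in Eq.~(\ref{ode}) is bounded. There is a fixed $d>0$ such that $w^2\ge w^2(R_n)/2$ at $|r-R_n|\le d$. Keep in $\Sigma$ only the pairs with
\[
R_n+d/2<|x|<R_n+d,\qquad R_n-d<|y|<R_n,\qquad |x-y|<3d .
\]
This gives $\Sigma(R_n)\ge c|v(R_n)|^2w^2(R_n)$, so $v(R_n)\to0$.

By Eq.~(\ref{ode}) and Gronwall's inequality, $v$ then tends to zero on every interval of fixed length around $R_n$. Equation (\ref{far}) gives $W(R_n)\to0$. This contradicts $W(R_n)\to\mu>0$ and proves (B).

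\section{Tails of the solitons}

\subsection{The Thomas-Fermi tail}

Consider a soliton from (A), with $D/2<\alpha\le3$. The function $V(r)=g|\phi|$ is positive at $r>0$ and bounded. By Eq.~(\ref{ode}), it satisfies
\[
V''+o(1)V'=2\left[W-\mu+o(1)\right]V ,
\]
so $V'$ and $V''$ are bounded at large $r$. Any sequence $R_n\to\infty$ therefore has a subsequence along which $V(R_n+s)$ converges locally in $C^1$. By Eq.~(\ref{far}), the limit $Z(s)\ge0$ is a bounded solution of
\begin{equation}
Z''=2\left(K*Z^2-\lambda\right)Z,\qquad\lambda=\mu-q, \label{limit}
\end{equation}
on the whole line. Here $K=f$ in 1D. In 2D, $K=2/(\varepsilon^2+s^2)$ is the integral of $f$ over the transverse direction. In both cases $K$ is positive definite, $\int K=\kappa$, and $0<K\le C/s^2$.

If $\lambda\le0$, then $Z$ is convex and bounded, hence constant, and Eq.~(\ref{limit}) gives $Z=0$.

Let $\lambda>0$. If $Z$ vanished identically, $W$ would tend to $q<\mu$ on arbitrarily long intervals. Sturm's comparison theorem would then produce a zero of $w$. So $Z$ is nontrivial, and $Z>0$ by uniqueness for the linear equation. We show that $Z$ is constant, adapting an idea used for the nonlocal Fisher-KPP equation \cite{BNPR}.

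Set $Z_*^2=\lambda/\kappa$ and $h=Z^2-Z_*^2$, so that $Z''/(2Z)=K*h$. Multiplying by $\zeta^2h$, where $\zeta$ has compact support, and integrating, we obtain
\begin{multline*}
\frac12\int\zeta^2\Big(1+\frac{Z_*^2}{Z^2}\Big)Z'^2+\int\zeta h\,K*(\zeta h)\\
=-\int\zeta\zeta'h\frac{Z'}{Z}-\frac12\iint K(s-t)\,[\zeta(s)-\zeta(t)]^2h(s)h(t)\,ds\,dt .
\end{multline*}
The second term on the left is nonnegative. The function $h$ is bounded, so Young's inequality absorbs the factor $Z'/Z$ into the left-hand side:
\begin{equation}
\int\zeta^2Z'^2\le C\int\zeta'^2+C\iint\frac{[\zeta(s)-\zeta(t)]^2}{(s-t)^2}\,ds\,dt. \label{cacc}
\end{equation}
Take $\zeta=1$ at $|s|\le N$, $\zeta=2-\ln|s|/\ln N$ at $N\le|s|\le N^2$, and $\zeta=0$ elsewhere. The first integral on the right tends to zero as $N\to\infty$. By the trace inequality, the second is at most a constant times the Dirichlet integral of the radial function $\zeta(|x|)$ over the plane, which is $2\pi/\ln N$. Therefore $Z'=0$, and $Z=Z_*$.

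The limit does not depend on the sequence $R_n$, which proves Eqs.~(\ref{t1}) and (\ref{t2}).

\subsection{Exponential and super-exponential tails}

Suppose that $w>0$ decays and $w''=Uw$, where $U\simeq A^2r^{2\beta-2}$, $A>0$, and $\beta\ge1$. At large $r$, the function $\exp(-A'r^\beta/\beta)$ is a supersolution if $0<A'<A$, and a subsolution if $A'>A$. The maximum principle gives $\ln w\simeq-Ar^\beta/\beta$.

For $\alpha>3$, Eqs.~(\ref{out}) and (\ref{in}) give $W\simeq Qr^{\alpha-3}$. Then $A=\sqrt{2Q}$ and $\beta=(\alpha-1)/2$, which is Eq.~(\ref{t3}). For $\alpha=3$ and $Q>\mu$, Eqs.~(\ref{t2}) and (\ref{far}) give $W\to Q$. Then $A=\sqrt{2(Q-\mu)}$ and $\beta=1$, as stated in (C).

\subsection{The critical case, $\alpha=3$}

It remains to compare $Q$ with $\mu$ for the fundamental soliton. In this subsection $C$ and $c$ are numerical constants. Define $L=\max(g_0^{1/3},\mu^{-1/2})$. We claim that
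\begin{equation}
Q\le C\mu\,(\varepsilon/L)^{3-D}\qquad\text{if }L\ge\varepsilon. \label{Qup}
\end{equation}

First, $L^3P\le CQ$. This is immediate when $L^3=g_0$. Otherwise, the bound $\int|\nabla\phi|^2\le2\mu P$ and the uncertainty relation give $\int r^2\rho\ge P/(8\mu)$. H\"older's inequality then gives $Q\ge P(8\mu)^{-3/2}$.

Next, use Eq.~(\ref{loc}) with $\zeta^2=L^3+r^3$, truncating $\zeta$ at a large value and passing to the limit. Since $|\nabla\zeta|^2\le\frac94L^{-2}\zeta^2\le\frac94\mu\zeta^2$, we have
\[
\int\zeta^2W\rho\le3\mu(L^3P+Q)\le C\mu Q .
\]
Take cells of side $\varepsilon$. Let $u_j$ be the integral of $u$ over a cell and $\zeta_j$ the minimum of $\zeta$ on it. Then $\int\zeta^2W\rho\ge c\varepsilon^{-3}\sum_j\zeta_j^2u_j^2$. For $L\ge\varepsilon$ we also have $\sum_j\zeta_j^{-2}\le C\varepsilon^{-D}L^{D-3}$. Thus
\[
Q^2\le\sum_j\zeta_j^2u_j^2\,\sum_j\zeta_j^{-2}\le C\mu Q\,(\varepsilon/L)^{3-D},
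\]
which is Eq.~(\ref{Qup}). Hence $Q<\mu$, and the tail is algebraic, if $P$ is small or $g_0/\varepsilon^3$ is large.

For the opposite inequality, use Eq.~(\ref{Jac}) with $\eta=(g+\delta)^{-1/2}$, $\delta>0$. This function belongs to $H^1$, and $\int W\eta^2\le\int f*u=\kappa Q$, so the cutoff can be removed. We obtain
\begin{equation}
\kappa Q\ge\mu\int\frac{dx}{g+\delta}-\frac12\int|\nabla\eta|^2 . \label{Qlow}
\end{equation}
The last term does not depend on $P$, while $\mu\to\infty$ at $P\to\infty$. Thus $Q>\mu$ at large $P$ whenever $\int g^{-1}>\kappa$. The integral is infinite for $g_0=0$. For $g_0>0$,
\[
\frac1\kappa\int\frac{dx}{g}=\frac{2\pi}{3\sqrt3}\left(\frac{\varepsilon^3}{g_0}\right)^{1-D/3}.
\]
This gives condition (\ref{gstar}) and completes the proof of (C).

\section{Scaling of the soliton families}

Because $e(P)$ is convex, the relation $e\simeq e_0P^{1+\gamma}$ implies $\mu=e'\simeq(1+\gamma)e_0P^\gamma$. It is therefore sufficient to find the asymptotic form of $e$. Write $\psi=\sqrt P\,\ell^{-D/2}\varphi(x/\ell)$, where $\varphi$ has unit norm and belongs to the relevant symmetry class.

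For $P\to0$, choose $\ell=P^{-1/(2\alpha+2-D)}$. Then $\ell^2E/P$ is the energy of $\varphi$ with the kernel $\ell^Df(\ell x)$ and the profile $r^\alpha+g_0\ell^{-\alpha}$. The kernel tends to $\kappa\delta(x)$. Trial functions with compact support give $\limsup\ell^2e/P\le e_0$, where
\[
e_0=\inf_\varphi\int\left(\tfrac12|\nabla\varphi|^2+\tfrac\kappa2\,r^{2\alpha}|\varphi|^4\right).
\]

This upper bound shows that the rescaled minimizers are bounded in $H^1$, and that $\|u\|_*^2\le CP\ell^{-2}=CP^2\ell^{2\alpha-D}$. Equation (\ref{tight}) then gives $\int_{r>R}|\varphi|^2\le CR^{D/2-\alpha}$, uniformly in $P$. A subsequence converges in $L^2$ and $L^4$ to a function of unit norm. Restricting the interaction integral to a ball can only lower it, and the restricted integral converges to its local counterpart. Enlarging the ball, we obtain $\ell^2e/P\to e_0$. The infimum is attained by the limit function, so $e_0>0$.

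For $P\to\infty$ and $g_0=0$, choose $\ell=P^{-1/(2\alpha+2)}$. Now $\ell^2E/P$ is the energy with the profile $r^\alpha$ and the kernel $f(\ell x)$, which increases to $\varepsilon^{-3}$ as $\ell\to0$. Since $f(\ell x)\ge f(x)$ for $\ell\le1$, the compactness of Sec.~II\,B applies. Fatou's lemma gives
\[
\frac{\ell^2e}{P}\to\min_\varphi\left[\frac12\int|\nabla\varphi|^2+\frac1{2\varepsilon^3}\Big(\int r^\alpha|\varphi|^2\Big)^2\right]>0 .
\]

For $P\to\infty$ and $g_0>0$, take $\ell=1$. The kinetic term of $E/P^2$ carries the factor $1/P$. Hence $e/P^2\to b/2$, where $b=\inf_\varphi B(g|\varphi|^2,g|\varphi|^2)$. The estimate leading to Eq.~(\ref{tight}), now summed over all cells, shows that $b>0$. This proves (D).

For $\alpha=4$, the exponents at small norm are $2/9$ in 1D and $1/4$ in 2D. At large norm they are $1/5$ for $g_0=0$ and $1$ for $g_0>0$. As limiting laws, these replace the values $2/7$ and $2/3$ derived in Ref.~\cite{Li}. That derivation treats the kernel as homogeneous of degree $-3$. For $D<3$, however, the integral of the kernel is dominated by distances of order $\varepsilon$.

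\section{Conclusion}

We have shown that field-induced dipolar repulsion supports fundamental solitons precisely when $g^{-2}$ is integrable at infinity. The required growth exponent drops from $3$ to $1/2$ in 1D and to $1$ in 2D, and it cannot be lowered further. In particular, a field that grows linearly with $|x|$ is sufficient in 1D, and a parabolic one is sufficient in 2D. The fundamental solitons are unique and stable for all norms. The exponent $3$ marks a change in the form of the tail, and at this exponent the form can be switched by the norm.

Several questions are not settled here. Stability of twisted modes and vortices is proved only against perturbations that keep their symmetry. Below the threshold, we have not excluded 2D solitons that have zeros or a nonconstant phase and are not of the form $\Phi(r)e^{iS\theta}$. At $\alpha=3$, we have not shown that the tail changes its type only once as $P$ grows. Finally, the results concern the mean-field equation. The far part of an algebraic tail contains few particles, so quantum corrections may matter there and deserve a separate study.

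\begin{thebibliography}{99}
\bibitem{Cr} A. Griesmaier, J. Werner, S. Hensler, J. Stuhler, and T. Pfau, Phys. Rev. Lett. \textbf{94}, 160401 (2005).
\bibitem{mol} N. Bigagli \textit{et al.}, Nature \textbf{631}, 289 (2024).
\bibitem{Lahaye} T. Lahaye, C. Menotti, L. Santos, M. Lewenstein, and T. Pfau, Rep. Prog. Phys. \textbf{72}, 126401 (2009).
\bibitem{Bor} O. V. Borovkova, Y. V. Kartashov, B. A. Malomed, and L. Torner, Opt. Lett. \textbf{36}, 3088 (2011); O. V. Borovkova, Y. V. Kartashov, L. Torner, and B. A. Malomed, Phys. Rev. E \textbf{84}, 035602(R) (2011).
\bibitem{Kart} Y. V. Kartashov, G. E. Astrakharchik, B. A. Malomed, and L. Torner, arXiv:1902.08784.
\bibitem{Kupper} T. K\"upper, J. Differential Equations \textbf{34}, 212 (1979); A. Bongers, H.-P. Heinz, and T. K\"upper, \textit{ibid.} \textbf{47}, 327 (1983).
\bibitem{He} Y. He and B. A. Malomed, arXiv:1305.0425.
\bibitem{Li} Y. Li, J. Liu, W. Pang, and B. A. Malomed, Phys. Rev. A \textbf{88}, 053630 (2013); arXiv:1311.3102.
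\bibitem{Abd} F. Kh. Abdullaev, A. Gammal, B. A. Malomed, and L. Tomio, arXiv:1402.3743.
\bibitem{BBL} R. Benguria, H. Brezis, and E. H. Lieb, Commun. Math. Phys. \textbf{79}, 167 (1981).
\bibitem{LM} L. Lassoued and P. Mironescu, J. Anal. Math. \textbf{77}, 1 (1999).
\bibitem{Hartree} Y. Jiang, C. Wang, Y. Xiao, J. Zhang, and S. Zhu, arXiv:2511.00533; Y. Il'yasov, J. Sun, N. Valeev, and S. Yao, arXiv:2601.14591.
\bibitem{Caz} T. Cazenave, \textit{Semilinear Schr\"odinger Equations} (American Mathematical Society, Providence, 2003).
\bibitem{CL} T. Cazenave and P.-L. Lions, Commun. Math. Phys. \textbf{85}, 549 (1982).
\bibitem{IK} J. H. Irving and J. G. Kirkwood, J. Chem. Phys. \textbf{18}, 817 (1950).
\bibitem{BNPR} H. Berestycki, G. Nadin, B. Perthame, and L. Ryzhik, Nonlinearity \textbf{22}, 2813 (2009).
\end{thebibliography}

\end{document}
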